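\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Criterion}[Theorem]{Criterion}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Divergence of spectral decompositions]
{Divergence of spectral decompositions of periodic Schr\"odinger
operators in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the operator
$$
Ly=-\Delta y+(v+iw)y
$$
in dimension $d\ge 2$, where $v$ and $w$ are real and periodic with
respect to a lattice.

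We prove that if $v$ belongs to a certain dense $G_\delta$ subset of
$C^\infty$, then \emph{every} nonconstant $w$ with absolutely
convergent Fourier series destroys the unconditional convergence of
spectral decompositions. The operator in $L^2(\R^d)$ is not spectral of
scalar type. For almost every lattice, the periodic problem has no
unconditional basis of eigenfunctions and finitely many associated
functions. The same holds for generic even $v$ and all odd $w\ne0$.
In dimension one the assertion about the periodic problem fails for
every $v$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\R^d$ be a lattice and let $\T=\R^d/\Gamma$. This
paper is about the Schr\"odinger operator
\begin{equation}\label{1.1}
Ly=-\Delta y+u(x)y,\qquad u=v+iw,
\end{equation}
where $v$ and $w$ are real and $\Gamma$-periodic. We write
$L_{Per}(u)$ for its realization in $L^2(\T)$ and $L_{\R^d}(u)$ for its
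realization in $L^2(\R^d)$. The latter is the direct integral of the
operators $L_k(u)=(-i\nabla+k)^2+u$ in $L^2(\T)$; see \cite{Ku}. Let
$\Lambda=\{m:\ m\cdot\Gamma\subset2\pi\Z\}$ be the dual lattice, and put
\begin{equation}\label{1.2}
u=\sum_{m\in\Lambda}\hat u(m)e^{im\cdot x},\qquad
|u|_s=\sum_{m\in\Lambda}(1+|m|)^s|\hat u(m)|.
\end{equation}
Every potential below has $|u|_0<\infty$. The Fourier coefficients of
$\bar u$ are denoted by $\hat u^*(m)=\overline{\hat u(-m)}$.

If $w$ is constant, all these operators are normal, and their spectral
decompositions converge unconditionally. For general $w$, convergence
is expressed by the following properties.
\begin{itemize}
\item[(P)] $L^2(\T)$ has an unconditional basis consisting of
eigenfunctions and finitely many associated functions of $L_{Per}(u)$.
\item[(B)] For almost every $k$ the operator $L_k(u)$ has a Riesz basis
of eigenfunctions, with Riesz constants bounded in $k$.
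\item[(S)] $L_{\R^d}(u)$ is a spectral operator of scalar type, that
is, it is similar to a normal operator \cite{DS}.
\end{itemize}

For $d=1$ these properties have been studied in detail. Makin \cite{Ma}
and Djakov and Mityagin \cite{DM06} found Hill operators with almost all
eigenvalues simple and no basis of root functions. Criteria for the
periodic problem are given in \cite{GT12,DM12}, and for the operator on
the line in \cite{GT09}. Trigonometric polynomials are treated in
\cite{DM11} and in the paper \cite{DM}, which is our starting point.
It is proved there that the periodic root functions for the potential
$ae^{-2irx}+be^{2isx}$, $ab\ne0$, contain no basis if $r\ne s$, and that
for $r=s$ they contain one exactly when $|a|=|b|$. The reason is that
two waves with opposite momenta are coupled by sums over walks, and a
basis exists only if the sums in the two directions are comparable.

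In dimension one, convergence leaves much freedom to the imaginary
part. Every smooth real $v$ can be completed by a nonconstant $w$ so
that (P) holds (Proposition~\ref{prop1D}). For $d\ge2$ perturbation
theory gives results on bases of spectral subspaces; see \cite{Mar,MS}.
We know of no result in these dimensions that decides the convergence
of expansions in individual eigenfunctions for all imaginary parts.

Our main result is that for $d\ge2$ and a typical real part this
freedom disappears. \emph{There is a dense $G_\delta$ set $\mathcal G$
of smooth real potentials such that, for $v\in\mathcal G$, each of the
properties} (P), (B), (S) \emph{holds only if $w$ is constant.} The set
$\mathcal G$ does not depend on $w$, and $w$ may be arbitrarily small or
large. For (B) and (S) the lattice is arbitrary. For (P) we assume that
\begin{equation}\label{1.3}
\text{no nonzero vector of }\Gamma\text{ is parallel to a nonzero vector
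of }\Lambda .
\end{equation}
Almost every lattice satisfies (\ref{1.3}). This condition implies that
the group $\gamma\cdot\Lambda$ is dense in $\R$ for every
$\gamma\in\Lambda\setminus\{0\}$.

For $d\ge2$ the large eigenvalues do not form isolated pairs, so the
criteria of \cite{GT12,DM12} are not available. We replace them by an
inequality that excludes approximate Jordan chains. An operator $T$
\emph{satisfies $(N_M)$ at} $\lambda\in\C$ if, for all $f,g$ in its
domain,
\begin{equation}\label{1.4}
\|g\|^2\le M\big(\|(T-\lambda)f-g\|\,\|g\|+\|f\|\,\|(T-\lambda)g\|\big).
\end{equation}

\begin{Criterion}\label{crit}
If {\rm(P)} holds, then for some $M$ the operator $L_{Per}(u)$ satisfies
$(N_M)$ at all $\lambda$ with $|\lambda|\ge M$. If {\rm(B)} or {\rm(S)}
holds, then for some $M$ all the operators $L_k(u)$ satisfy $(N_M)$ at
all $\lambda$.
\end{Criterion}

\begin{proof}
A normal operator $T$ satisfies $(N_1)$, because
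$$
\|g\|^2=\langle g-(T-\lambda)f,g\rangle+\langle f,(T-\lambda)^*g\rangle
$$
and $\|(T-\lambda)^*g\|=\|(T-\lambda)g\|$. A finite matrix $T$ satisfies
$(N_2)$ for large $|\lambda|$, since then
$\|T-\lambda\|\,\|(T-\lambda)^{-1}\|\le2$. The inequality passes to
orthogonal sums, and a similarity multiplies $M$ by at most the square
of its condition number. A normalized unconditional basis is a Riesz
basis. Hence under (P) the operator $L_{Per}(u)$ is similar to the sum
of a normal operator and a finite matrix.

Under (B) we get (\ref{1.4}) for almost all $k$, and then for all $k$
by continuity. Under (S) we apply (\ref{1.4}) in $L^2(\R^d)$ to
$\chi(\epsilon x)e^{ik\cdot x}f$ and $\chi(\epsilon x)e^{ik\cdot x}g$,
where $\chi\in C_0^\infty$ and $f,g$ are trigonometric polynomials. Then
we multiply by $\epsilon^d$ and let $\epsilon\to0$.
\end{proof}

The walks of \cite{DM} make sense in every dimension. Let
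$n\in\Lambda\setminus\{0\}$, and let $U$ be a potential with
$\hat U(0)=0$. A \emph{walk} has steps $m_1,\dots,m_{\nu+1}$, $\nu\ge0$,
in the support of $\hat U$, and vertices $j_t=j_0+m_1+\dots+m_t$. We
require that $j_0,j_{\nu+1}\in\{\pm n/2\}$ and that $j_t\ne\pm n/2$ for
$1\le t\le\nu$. The weight of the walk is
\begin{equation}\label{1.5}
\prod_{t=1}^{\nu+1}\hat U(m_t)\;
\prod_{t=1}^{\nu}\big(|n/2|^2-|j_t|^2+z\big)^{-1},\qquad |z|\le1 .
\end{equation}
Let $\beta_n^+(U;z)$, $\beta_n^-(U;z)$ and $\alpha_n(U;z)$ be the sums of
the weights of the walks from $-n/2$ to $n/2$, from $n/2$ to $-n/2$,
and from $n/2$ to $n/2$. In each case we shall say whether all walks
are counted, or only those of bounded length. Reversing the order of
the steps shows that the walks from $-n/2$ to $-n/2$ also give
$\alpha_n$. Changing the signs of the steps gives
\begin{equation}\label{1.6}
\overline{\beta_n^-(U;z)}=\beta_n^+(\bar U;\bar z).
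\end{equation}

In Section~2 we show that convergence forces two kinds of inequalities
between $\beta_n^+$ and $\beta_n^-$. The first kind comes from Hill
operators along the lines of $\Lambda$. It implies that $w$ can have
high frequencies only on lines where $v$ has them. The second kind comes
from the periodic problem itself.

In Section~3 we add small, rapidly oscillating terms to $v$ and find the
asymptotics of $\beta_n^\pm$. The added terms allow $w$ to change as
well, and controlling this change is the main difficulty. We do it in
Section~4 by using many copies of the same term. Long walks then produce
high powers of the coefficients, and two-sided estimates become
equalities. The main results are Theorem~\ref{thmA} and, for
PT-symmetric potentials, Theorem~\ref{thmB}. Section~5 treats $d=1$ and
discusses the limits of the results.

Several ideas come from earlier work. The sums (\ref{1.5}), and the
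use of long walks to amplify an asymmetry, are from \cite{DM11,DM}.
Weighted estimates of such sums are used in \cite{DM06,Po}.
One-dimensional potentials along lattice lines are due to Eskin,
Ralston and Trubowitz \cite{ERT}. Perturbation series away from
resonances are standard in the self-adjoint theory \cite{FKT,Ve}. The
added terms act like the reference wave in holography, and taking high
powers to remove a constant is the familiar tensor power trick.

\section{Hill operators along lattice lines}

1. Throughout Sections 2--4 we assume $d\ge2$. A \emph{line} is a set
$\ell=\Z\gamma$, where $\gamma$ is a primitive vector of $\Lambda$. Put
$$
u_\ell=\sum_{m\in\ell}\hat u(m)e^{im\cdot x}.
$$
For $\theta\in\R\gamma$, let $L_{\ell,\theta}(u)$ be the operator
$(-i\nabla+\theta)^2+u_\ell$ on the closed span of the functions
$e^{im\cdot x}$, $m\in\ell$. It is a Hill operator with quasimomentum
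$\theta$.

\begin{Lemma}\label{lemlim}
Suppose that all $L_k(u)$ satisfy $(N_M)$ at all $\lambda$, or that
(\ref{1.3}) holds and $L_{Per}(u)$ satisfies $(N_M)$ for
$|\lambda|\ge M$. Then all $L_{\ell,\theta}(u)$ satisfy $(N_M)$ at all
$\lambda$.
\end{Lemma}

\begin{proof}
Choose a unit vector $\xi\perp\gamma$ with $\xi\cdot m\ne0$ for all
$m\in\Lambda\setminus\ell$. Take $k_\nu$ such that $|k_\nu|\to\infty$,
$k_\nu/|k_\nu|\to\xi$, and the projections $\theta_\nu$ of $k_\nu$ on
$\R\gamma$ tend to $\theta$.

Under (\ref{1.3}) we can take $k_\nu\in\Lambda$. Indeed, a lattice point
nearest to $R\xi$ has a scalar product with $\gamma$ that is bounded in
$R$. Since $\gamma\cdot\Lambda$ is dense, adding one of finitely many
lattice vectors brings this product within $1/\nu$ of
$\theta\cdot\gamma$. It remains to take $R$ large. For
$k_\nu\in\Lambda$ the operator $L_{k_\nu}(u)$ is unitarily equivalent to
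$L_{Per}(u)$.

In both cases $T_\nu=L_{k_\nu}(u)-|k_\nu|^2+|\theta_\nu|^2$ satisfies
$(N_M)$ at any fixed $\lambda$ once $\nu$ is large. Its free part
multiplies $e^{im\cdot x}$ by
$d_\nu(m)=|m|^2+2k_\nu\cdot m+|\theta_\nu|^2$. This number tends to
$|m+\theta|^2$ if $m\in\ell$, and to infinity in modulus otherwise.

Let $f$ be a trigonometric polynomial with frequencies in $\ell$. The
function $\varphi=(u-u_\ell)f$ has no frequencies in $\ell$. For a
partial sum $\varphi'$ of its Fourier series put
$$
f_\nu=f-\sum_m d_\nu(m)^{-1}\hat\varphi'(m)e^{im\cdot x}.
$$
Then $f_\nu\to f$ and
$T_\nu f_\nu\to L_{\ell,\theta}(u)f+\varphi-\varphi'$. Do the same with
$g$, pass to the limit in (\ref{1.4}), and let the partial sums
converge. Trigonometric polynomials form a core, so the lemma follows.
\end{proof}

For $M\in\mathbb N$, let $\K_M$ be the set of potentials $u$ such that
\begin{itemize}
\item $\hat u(0)=0$ and $|u|_0\le M$;
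\item $L_{Per}(u)$ satisfies $(N_M)$ for $|\lambda|\ge M$;
\item all $L_{\ell,\theta}(u)$ satisfy $(N_M)$ at all $\lambda$.
\end{itemize}
This set is closed in the norm $|\cdot|_0$. By Criterion~\ref{crit} and
Lemma~\ref{lemlim}, each of (B), (S), and (P) together with (\ref{1.3}),
implies that
\begin{equation}\label{2.1}
u-\hat u(0)\in\K_M\quad\text{for some }M .
\end{equation}
From now on we write $K=6M$.
\bigskip

2. We turn (\ref{1.4}) into inequalities for $\beta_n^\pm$. If $\ell$ is
the line containing $n$, and $j\in\ell+n/2$, $j\ne\pm n/2$, then
\begin{equation}\label{2.2}
\big||j|^2-|n/2|^2\big|=|j+n/2|\,|j-n/2|\ge c|n|,
\end{equation}
where $c>0$ depends only on $\Lambda$.

\begin{Lemma}\label{lem2lev}
For every $M$ there is $D_0$ such that the following holds for
$u\in\K_M$ and $|n|\ge D_0$.

{\rm(a)} Let $n\in2\Lambda$ and $J\in\mathbb N$, and let $U$ consist of
finitely many terms of the Fourier series of $u$. Suppose that
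\begin{equation}\label{2.3}
\big||j|^2-|n/2|^2\big|\ge D\ge D_0
\end{equation}
for every $j\ne\pm n/2$ that can be reached from $\pm n/2$ by at most
$J$ steps in the support of $\hat U$. Then for some $z$, $|z|\le1$, the
sums $\beta_n^\pm(U;z)$ over walks with at most $J+1$ steps satisfy
\begin{equation}\label{2.4}
|\beta_n^\pm|\le K\big(|\beta_n^\mp|+\varepsilon\big),\qquad
\varepsilon=2|u-U|_0+M(2M/D)^J .
\end{equation}

{\rm(b)} Let $\ell$ be the line containing $n$. Then for some $z$,
$|z|\le1$, the sums $\beta_n^\pm(u_\ell;z)$ over all walks satisfy
\begin{equation}\label{2.5}
|\beta_n^\pm|\le K\big|\beta_n^++\overline{\beta_n^-}\big| .
\end{equation}
\end{Lemma}

\begin{proof}
In case (a) let $T=L_{Per}(u)$, and label the Fourier basis by
$j\in\Lambda$. In case (b) let $T=L_{\ell,n/2}(u)$, label the basis by
the momenta $j\in\ell+n/2$, and put $U=u_\ell$, $J=\infty$,
$\varepsilon=0$, $D=c|n|$. In both cases the free part of $T$ is
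multiplication by $|j|^2$.

Let $P$ be the projection on the two basis vectors $j=\pm n/2$, and let
$\lambda=|n/2|^2+z$. Let $G$ be multiplication by $(\lambda-|j|^2)^{-1}$
at the other points that can be reached by at most $J$ steps, and by
zero elsewhere. Put
$$
F=\sum_{\nu=0}^J(GU)^\nu P .
$$
For large $D_0$ we have $\|G\|\le2/D$, $PF=P$ and
$\|F-P\|\le4M/D\le1$. A telescoping sum gives
$$
(T-\lambda)F=PUF-zP+E_0,\qquad\|E_0\|\le\varepsilon .
$$
Here $E_0=(I-P)U(GU)^JP+(u-U)F$ in case (a), and $E_0=0$ in case (b).

The matrix of $PUF$ has diagonal entries $\alpha_n$ and off-diagonal
entries $\beta_n^\pm$. Since $\hat U(0)=0$, we have
$|\alpha_n|\le4M^2/D<1$. By Rouch\'e's theorem we can fix $z$ so that
$\alpha_n(U;z)=z$.

Let $Z$ be multiplication by $2n\cdot j/|n|^2$. In case (b), for real
$\tau$, the operator $T+\tau Z$ differs by a constant from
$L_{\ell,\theta}(u)$ with $\theta=n/2+\tau n/|n|^2$. So it satisfies
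$(N_M)$. Considering $|j|\le|n|$ and $|j|>|n|$ separately, we get
$\|ZG\|\le\max(4/D,4/|n|^2)$. Hence $\|Z(F-P)\|$ is small for large
$D_0$. In case (a) we use only $\tau=0$. Thus, for large $D_0$,
$$
(T+\tau Z-\lambda)F=FS+E,\qquad
S=\begin{pmatrix}-\tau&\beta_n^-\\ \beta_n^+&\tau\end{pmatrix},\qquad
\|E\|\le\frac{\|S\|}{16M}+\varepsilon .
$$

Take a unit vector $y$ with $\|Sy\|=\|S\|$, and apply (\ref{1.4}) to
$f=Fy$ and $g=FSy$. We have $\|f\|\le2$, $\|S\|\le\|g\|\le2\|S\|$ and
$S^2=-(\det S)I$. Therefore
$\|S\|^2\le4M|\det S|+4M\|E\|\,\|S\|$, which gives
$$
\|S\|^2\le6M\big(|\det S|+\varepsilon\|S\|\big).
$$
For $\tau=0$ this is (\ref{2.4}). For $\tau=|\beta_n^-|$ we have
$|\det S|=|\beta_n^-|\,|\beta_n^++\overline{\beta_n^-}|$, and we obtain
(\ref{2.5}).
\end{proof}
\bigskip

3. Inequality (\ref{2.5}) bounds the whole potential by its real part,
one line at a time.

\begin{Lemma}\label{lemapr}
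For every $M$ there are $N_0$, $C_0$ and $C_s$, $s\in\mathbb N$, such
that the following holds whenever $u\in\K_M$ and $v=\re u$ is smooth.

{\rm(a)} For every line, $|u_\ell|_s\le C_s(|v_\ell|_s+|u_\ell|_0)$.
Consequently $|u|_s\le C_s(|v|_s+M)$.

{\rm(b)} Suppose that $\ell$ contains no $m$ with $0<|m|<N_0$, and that
$v_\ell=re^{iq\cdot x}+\bar re^{-iq\cdot x}$, where
$q\in\ell\setminus\{0\}$ and $|r|\le1/C_0$. Then the frequencies of
$u_\ell$ lie in $\Z q$, and
\begin{equation}\label{2.6}
|\hat u(jq)|\le(C_0|r|)^{|j|},\qquad j\in\Z\setminus\{0\}.
\end{equation}
In particular, $u_\ell=0$ if $r=0$.
\end{Lemma}

\begin{proof}
Put $h(m)=|\hat u(m)|+|\hat u(-m)|$ for $m\in\ell$; then $|h|_0\le2M$.
By (\ref{2.2}), for large $n\in\ell$ and $|z|\le1$,
\begin{equation}\label{2.7}
|\beta_n^\pm(u_\ell;z)-\hat u(\pm n)|\le\mathcal E(n):=
\sum_{\nu\ge2}(C/|n|)^{\nu-1}h^{*\nu}(n),
\end{equation}
where $h^{*\nu}$ is the $\nu$-fold convolution. Since
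$\hat u(n)+\hat u^*(n)=2\hat v(n)$, inequality (\ref{2.5}) yields
\begin{equation}\label{2.8}
h(n)\le C_1\big(|\hat v(n)|+\mathcal E(n)\big),\qquad |n|\ge N_0 .
\end{equation}
We may assume that $N_0\ge4CM$.

(a) We have $|h^{*\nu}|_s\le\nu^{s+1}|h|_s(2M)^{\nu-1}$. One factor
$1/|n|$ in (\ref{2.7}) gains a derivative, and the others make the
series converge. So (\ref{2.8}) gives
$|h|_{s+1}\le C_s'(|v_\ell|_{s+1}+|h|_s)$, and we use induction on $s$.
The second estimate follows by summing over the lines.

(b) Let $\Omega\ge1$ be a bounded function on $\ell$ with
$\Omega(m+m')\le\Omega(m)\Omega(m')$, and let
$|h|_\Omega=\sum\Omega(m)h(m)$. Now (\ref{2.8}) holds for all nonzero
$n\in\ell$, so
$$
|h|_\Omega\le C_1|\hat v_\ell|_\Omega+
C_1\sum_{\nu\ge2}(C/N_0)^{\nu-1}|h|_\Omega^\nu .
$$
If $N_0$ is large enough, then $|h|_\Omega\le2M$ implies
$|h|_\Omega\le2C_1|\hat v_\ell|_\Omega$. With $\Omega=1$ this settles the
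case $r=0$.

Suppose that $2C_1|\hat v_\ell|_\Omega\le1$. The function
$t\mapsto|h|_{\Omega^t}$ is continuous on $[0,1]$, is at most $2M$ at
$t=0$, and takes no values in $(1,2M]$. Hence $|h|_\Omega\le1$.

For $r\ne0$ put $C_0=4C_1$. Take $\Omega(jq)=\min(H,(C_0|r|)^{-|j|})$,
and $\Omega=H$ outside $\Z q$, where $H\ge1$. This weight meets all the
requirements. Letting $H\to\infty$ proves (b).
\end{proof}

\section{Potentials with rapidly oscillating terms}

1. Fix $M$, a real trigonometric polynomial $v_0$ with mean zero, a
vector $m_0\in\Lambda$, and trigonometric polynomials $r_1,\dots,r_Q$
with frequencies in $2\Lambda$.

For $\omega_1,\dots,\omega_Q\in\R^d$ and $\mu\in\Z^Q$ write
$\mu\omega=\sum\mu_p\omega_p$. Let $\sigma\in\{0,\pm1\}^Q$ have $l\ge1$
nonzero entries, and let $y_1,\dots,y_l$ be the vectors
$\sigma_p\omega_p$ with $\sigma_p\ne0$. Put
\begin{equation}\label{3.1}
W_\sigma=\sum_{\pi}\prod_{t=1}^{l-1}
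\big[(y_{\pi(1)}+\dots+y_{\pi(t)})\cdot
(y_{\pi(t+1)}+\dots+y_{\pi(l)})\big]^{-1},
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,l\}$. We fix
$\omega_1,\dots,\omega_Q$ with the following properties.
\begin{itemize}
\item[(G1)] The vectors $\omega_p$ are not parallel to each other or to
any nonzero vector of $\Lambda$.
\item[(G2)] $\mu\omega\cdot\mu'\omega\ne0$ for all nonzero
$\mu,\mu'\in\Z^Q$.
\item[(G3)] $|m\cdot\mu\omega|\ge c_\mu|m|^{-d}$, with $c_\mu>0$, for all
nonzero $\mu\in\Z^Q$ and $m\in\Lambda$.
\item[(G4)] $W_\sigma\ne0$ for all $\sigma$.
\end{itemize}
Almost every choice has them. For (G1) this uses $d\ge2$, and (G3) is
the usual Diophantine condition. The functions in (G2) and (G4) are
rational and not identically zero. For (G2) this is seen by taking
collinear vectors, and $W_\sigma>0$ when $y_1=\dots=y_l\ne0$.

For large $R$, let $q_p$ be a point of $m_0+2\Lambda$ nearest to
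$R\omega_p$, and put
\begin{equation}\label{3.2}
v_R=v_0+\eta\sum_{p=1}^Q
\big(r_pe^{iq_p\cdot x}+\bar r_pe^{-iq_p\cdot x}\big),
\qquad\eta=R^{-2Q}.
\end{equation}
Then $|v_R-v_0|_Q\to0$ as $R\to\infty$. In the rest of this section $u$
is any element of $\K_M$ with $\re u=v_R$. All estimates are uniform in
$u$ and in $|z|\le1$.

\begin{Lemma}\label{lemstr}
For large $R$,
\begin{equation}\label{3.3}
u=u_0+\eta\sum_{p=1}^Q
\big(A_pe^{iq_p\cdot x}+\bar B_pe^{-iq_p\cdot x}\big)+u_1,
\end{equation}
where
\begin{itemize}
\item[(i)] $|u_0|_s$ is bounded as $R\to\infty$, for every $s$;
\item[(ii)] $A_p+B_p=2r_p$, and
$|\hat A_p(b)|,\,|\hat B_p(b)|\le C_0|\hat r_p(b)|$ for all $b$;
\item[(iii)] the frequencies of $u_1$ are among the vectors $j(q_p+b)$,
where $|j|\ge2$ and $b$ is a frequency of $r_p$, and the corresponding
coefficients are at most $(C\eta)^{|j|}$.
\end{itemize}
\end{Lemma}

\begin{proof}
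Only finitely many lines contain a frequency of $v_0$ or a nonzero
vector shorter than $N_0$. Let $u_0$ be the sum of the $u_\ell$ over
these lines. By (G1), for large $R$ the vectors $q_p+b$ lie on distinct
lines outside this finite set. So (i) follows from
Lemma~\ref{lemapr}(a). On every other line $v_R$ has at most one pair
of opposite frequencies, and Lemma~\ref{lemapr}(b) applies. The identity
in (ii) expresses that $\re u=v_R$.
\end{proof}

Replacing $u$ by $\bar u$ in (\ref{3.3}) interchanges $A_p$ and $B_p$.
\bigskip

2. Fix $\sigma$ as above and $m\in\Lambda$, and let
\begin{equation}\label{3.4}
n=\sum_p\sigma_pq_p+m=R\,\sigma\omega+O(1).
\end{equation}
Put $\delta=1/(4d)$ and $J=3Q(Q+1)$. Let $U$ be obtained from
(\ref{3.3}) by keeping in $u_0$ the frequencies of length at most
$R^\delta$, and in $u_1$ the terms with $|j|\le Q$. By
Lemma~\ref{lemstr}, $|u-U|_0=O(\eta^{Q+1})$.

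A step of a walk is \emph{slow} if it is a frequency kept in $u_0$. Any
other step has the form $j(q_p+b)$. We call it \emph{fast}, of order
$|j|$. The \emph{order} of a walk is the sum of the orders of its fast
steps.

\begin{Lemma}\label{lemnr}
For large $R$, condition (\ref{2.3}) holds with $D=R^{2/3}$.
Consequently $\varepsilon=O(\eta^{Q+1})$ in (\ref{2.4}).
\end{Lemma}

\begin{proof}
Every point that can be reached from $\pm n/2$ by at most $J$ steps has
the form
$$
j=-n/2+\sum_p\mu_pq_p+m',\qquad|\mu_p|\le JQ+1,\quad|m'|\le CR^\delta .
$$
Therefore
\begin{equation}\label{3.5}
|n/2|^2-|j|^2=R^2\,\mu\omega\cdot(\sigma-\mu)\omega+O(R^{1+\delta}).
\end{equation}
By (G2) this is of order $R^2$ unless $\mu=0$ or $\mu=\sigma$. In those
two cases $j=\mp n/2+m''$ with $0<|m''|\le CR^\delta$, and
\begin{equation}\label{3.6}
|n/2|^2-|j|^2=\pm R\,m''\cdot\sigma\omega+O(|m''|^2).
\end{equation}
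By (G3) the modulus of (\ref{3.6}) is at least $cR^{3/4}$. Finally,
$D^{-J}=\eta^{Q+1}$.
\end{proof}
\bigskip

3. We now compute the sums $\beta_n^\pm(U;z)$ over walks with at most
$J+1$ steps. Put
\begin{equation}\label{3.7}
\mathcal A_\sigma=\prod_{\sigma_p=1}A_p\prod_{\sigma_p=-1}\bar B_p,\qquad
\mathcal B_\sigma=\prod_{\sigma_p=1}B_p\prod_{\sigma_p=-1}\bar A_p .
\end{equation}

\begin{Lemma}\label{lemas}
Let $n$ be given by (\ref{3.4}), and let $R\to\infty$. Then
\begin{equation}\label{3.8}
\beta_n^+(U;z)=\eta^lR^{2-2l}
\big(W_\sigma\widehat{\mathcal A_\sigma}(m)+o(1)\big).
\end{equation}
If $n=q_p+m$ and $m$ is not a frequency of $r_p$, then
\begin{equation}\label{3.9}
\beta_n^+(U;z)=\frac{2\eta}{R}
\Big(\sum_b\frac{\hat A_p(b)\,\hat u(m-b)}{\omega_p\cdot(m-b)}+o(1)\Big).
\end{equation}
The same formulas hold for $\overline{\beta_n^-(U;z)}$, with
$\mathcal A_\sigma$, $A_p$, $\hat u$ replaced by $\mathcal B_\sigma$,
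$B_p$, $\hat u^*$.
\end{Lemma}

\begin{proof}
The number of steps is bounded. So, by Lemma~\ref{lemstr}, the absolute
values of the numerators in (\ref{1.5}), summed over the walks of order
at least $l'$, give $O(\eta^{l'})$. Every denominator has modulus at
least $D-1$.

By (G2) the vectors $\omega_p$ are linearly independent over $\Z$.
Hence, in a walk from $-n/2$ to $n/2$, the fast steps contain each $q_p$
exactly $\sigma_p$ times, counted with signs and multiplicities. The
order of the walk is therefore at least $l$. It equals $l$ only if the
fast steps are $\sigma_p(q_p+b_p)$, one for each $p$ with
$\sigma_p\ne0$. Walks of higher order contribute $O(\eta^{l+1})$, which
is negligible in both formulas.

Consider a walk of order $l$. By (\ref{3.5}), the vertices reached by
its first $l-1$ fast steps have denominators of order $R^2$. If the
walk has a slow step, then it has at least one more denominator. Such
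walks contribute $O(\eta^lR^{2-2l}/D)$. The remaining walks are
determined by an ordering of the $l$ fast steps and by vectors $b_p$
with $\sum\sigma_pb_p=m$. By (\ref{3.5}), summing over the orderings
gives $R^{2-2l}(W_\sigma+o(1))$. Summing over the $b_p$ gives
$\eta^l\widehat{\mathcal A_\sigma}(m)$. This proves (\ref{3.8}).

In the situation of (\ref{3.9}), every walk of order one has a slow
step. Those with two or more slow steps contribute
$O(\eta D^{-2})=o(\eta/R)$. The others consist of the steps $q_p+b$ and
$m-b$, in either order. By (\ref{3.6}), the denominator is
$R\,\omega_p\cdot(m-b)+O(1)$ in both cases. Since
$\hat u_0(m-b)=\hat u(m-b)$ for large $R$, we obtain (\ref{3.9}).

The last assertion follows from (\ref{1.6}).
\end{proof}

\begin{Proposition}\label{propineq}
Let $R\to\infty$. If the number $l$ of nonzero entries of $\sigma$ is
even, then for all $m$
\begin{equation}\label{3.10}
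|\widehat{\mathcal A_\sigma}(m)|\le K|\widehat{\mathcal B_\sigma}(m)|+o(1),
\qquad
|\widehat{\mathcal B_\sigma}(m)|\le K|\widehat{\mathcal A_\sigma}(m)|+o(1).
\end{equation}
If $m\in m_0+2\Lambda$ is not a frequency of $r_p$, then
\begin{equation}\label{3.11}
\Big|\sum_b\frac{\hat A_p(b)\,\hat u(m-b)}{\omega_p\cdot(m-b)}\Big|\le
K\Big|\sum_b\frac{\hat B_p(b)\,\hat u^*(m-b)}{\omega_p\cdot(m-b)}\Big|+o(1).
\end{equation}
\end{Proposition}

\begin{proof}
The coefficients in (\ref{3.10}) vanish except for finitely many
$m\in2\Lambda$. For these $m$, and also in the case of (\ref{3.11}), the
vector $n$ belongs to $2\Lambda$. So Lemma~\ref{lem2lev}(a) applies. By
Lemma~\ref{lemnr}, $\varepsilon$ is negligible compared with
$\eta^lR^{2-2l}$ and with $\eta/R$. It remains to use Lemma~\ref{lemas}
and (G4).
\end{proof}

\section{Generic potentials}

1. We treat two cases together. In the \emph{general case} $\F=\C$, and
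$\mathcal V$ is the space of smooth real potentials with mean zero. In
the \emph{symmetric case} $\F=\R$, the space $\mathcal V$ consists of the
even ones, and we keep in $\K_M$ only the potentials with real Fourier
coefficients. These are the potentials $v+iw$ with $v$ even and $w$ odd.
In both cases $\mathcal V$ is a Fr\'echet space with norms $|\cdot|_s$,
and trigonometric polynomials are dense in it.

The next lemma shows that (\ref{3.10}), applied to high powers, fixes
$A_p$ and $B_p$ up to a constant factor. For $\zeta_1\in\F\setminus\{0\}$
consider on the circle $|t|=1$ the functions
\begin{equation}\label{4.1}
r^{(1)}=1+t,\qquad r^{(2)}=1+it,\qquad r^{(3)}=1+\zeta_1t^2 .
\end{equation}
In the general case we assume that $\zeta_1\notin\R$. In the symmetric
case we use only $r^{(3)}$.

\begin{Lemma}\label{lemalg}
For each function $r^{(\iota)}$, let $A^{(\iota)}$ and $B^{(\iota)}$ be
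$\F$-linear combinations of its two monomials, with
$A^{(\iota)}+B^{(\iota)}=2r^{(\iota)}$. Call $(A^{(\iota)},B^{(\iota)})$
and $(\overline{B^{(\iota)}},\overline{A^{(\iota)}})$ basic pairs.
Suppose that for every componentwise product $(\mathcal A,\mathcal B)$ of
an even number of basic pairs, repetitions allowed,
\begin{equation}\label{4.2}
K^{-1}|\widehat{\mathcal B}(j)|\le|\widehat{\mathcal A}(j)|\le
K|\widehat{\mathcal B}(j)|,\qquad j\in\Z .
\end{equation}
Then $A^{(3)}=\alpha r^{(3)}$ and $B^{(3)}=\bar\alpha r^{(3)}$ for some
$\alpha\ne0$.
\end{Lemma}

\begin{proof}
Let $r=1+\rho t^s$ be one of the functions (\ref{4.1}), and let $(A,B)$
be its pair. Write $A=a_0+a_1\rho t^s$ and
$B=(2-a_0)+(2-a_1)\rho t^s$. Apply (\ref{4.2}) to the lowest and the
highest coefficients of $(A^{2N},B^{2N})$, and let $N\to\infty$. We get
$|a_j|=|2-a_j|$, that is, $\re a_j=1$ for $j=0,1$. In the symmetric case
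this means $a_0=a_1=1$, and the proof is complete. In the general case,
$$
A=a_0(1+\vartheta\rho t^s),\qquad B=\bar a_0(1+\bar\vartheta\rho t^s),
\qquad\vartheta=a_1/a_0 .
$$

Let $(\mathcal A,\mathcal B)$ be any product of basic pairs. By
(\ref{4.2}), the $L^2$ norms of $\mathcal A^{2N}$ and $\mathcal B^{2N}$
are comparable uniformly in $N$. Hence
\begin{equation}\label{4.3}
\max|\mathcal A|=\max|\mathcal B| .
\end{equation}

Let $\phi$ be the argument of the number $\vartheta$ that belongs to
$r^{(1)}$. The functions $|A^{(1)}|$ and $|B^{(1)}|$ have the same
maximum. The first attains it only at $e^{-i\phi}$, and the second only
at $e^{i\phi}$. Apply (\ref{4.3}) to the product of $(A,B)$, or of
$(\bar B,\bar A)$, with $N$ copies of $(A^{(1)},B^{(1)})$. Dividing by
$\max|A^{(1)}|^N$ and letting $N\to\infty$, we get
$$
|A(e^{-i\phi})|=|B(e^{i\phi})|,\qquad|B(e^{-i\phi})|=|A(e^{i\phi})| .
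$$
In other words, $|1+\rho y|=|1+\rho\bar y|$ for
$y=\vartheta e^{\pm is\phi}$. If $\rho\notin\R$, this forces $y\in\R$.

For $r^{(2)}$ both numbers $\vartheta e^{\pm i\phi}$ are therefore real,
so $e^{2i\phi}$ is real. For $r^{(3)}$ the number $\vartheta e^{2i\phi}$
is real, so $\vartheta=a_1/a_0$ is real. Since $\re a_0=\re a_1=1$, it
follows that $a_0=a_1$.
\end{proof}
\bigskip

2. We use Lemma~\ref{lemalg} to compare the Fourier coefficients of $v$
and $w$.

\begin{Proposition}\label{propprop}
There is a dense $G_\delta$ set $\mathcal G_1\subset\mathcal V$ with the
following property. If $v\in\mathcal G_1$ and $v+iw\in\K_M$ for some
$M$, then
\begin{equation}\label{4.4}
\hat v(m)\hat w(m')=\hat v(m')\hat w(m)\qquad
\text{whenever }m-m'\in4\Lambda .
\end{equation}
\end{Proposition}

\begin{proof}
Fix $M$, a number $\epsilon>0$, and distinct nonzero $m,m'$ with
$m-m'\in4\Lambda$. Fix also $\zeta\in\F\setminus\{0\}$, nonreal in the
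general case. Put
$$
\Phi(u)=|\hat u(m)+\zeta\hat u(m')|-K|\hat u^*(m)+\zeta\hat u^*(m')| .
$$
Let $\mathcal U$ be the set of $v\in\mathcal V$ such that
$\Phi(u)<\epsilon$ for all $u\in\K_M$ with $\re u=v$.

\emph{The set $\mathcal U$ is open.} Let $v_\nu\to v$, and let
$u_\nu\in\K_M$ satisfy $\re u_\nu=v_\nu$ and $\Phi(u_\nu)\ge\epsilon$. By
Lemma~\ref{lemapr}(a) the norms $|u_\nu|_1$ are bounded. So a
subsequence converges in $|\cdot|_0$. Its limit $u$ lies in $\K_M$, and
$\re u=v$, $\Phi(u)\ge\epsilon$.

\emph{The set $\mathcal U$ is dense.} Let $v_0\in\mathcal V$ be a
trigonometric polynomial. Fix $\omega\in\R^d$ with $\omega\cdot m\ne0$
and $\omega\cdot m'\ne0$. In (\ref{4.1}) put
$$
t=e^{i(m-m')\cdot x/2},\qquad
\zeta_1=\zeta\,\frac{\omega\cdot m'}{\omega\cdot m},
$$
and let $r_1,r_2,\dots$ run cyclically through the functions
(\ref{4.1}) that are in use. Their frequencies lie in $2\Lambda$, and
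$m$ is not a frequency of $r^{(3)}$.

For each $Q$ apply Section~3 with $m_0=m$, choosing
$\omega_1,\dots,\omega_Q$ within $1/Q$ of $\omega$. Take $R$ so large
that $|v_R-v_0|_Q\le1/Q$, and that the error terms are at most $1/Q$ in
(\ref{3.10}) and, for those $p$ with $r_p=r^{(3)}$, in (\ref{3.11}).
Denote this $v_R$ by $v^Q$. Then $v^Q\to v_0$ in $\mathcal V$. We claim
that $v^Q\in\mathcal U$ for large $Q$.

Otherwise, for infinitely many $Q$ there is $u^Q\in\K_M$ with
$\re u^Q=v^Q$ and $\Phi(u^Q)\ge\epsilon$. Let $(A_p^Q,B_p^Q)$ be the
corresponding pairs in (\ref{3.3}). By Lemma~\ref{lemstr}(ii) they are
polynomials in $t$ with coefficients bounded uniformly in $p$ and $Q$.
Pass to a diagonal subsequence along which each pair converges to a pair
$(A_p,B_p)$, and the Fourier coefficients of $u^Q$ converge to those of
a function $u$. Then $\Phi(u)\ge\epsilon$. The limits satisfy
(\ref{3.10}), and (\ref{3.11}) for $r_p=r^{(3)}$, with no error terms
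and with $\omega_p$ replaced by $\omega$.

For each $\iota$, let $(A^{(\iota)},B^{(\iota)})$ be a limit point, as
$p\to\infty$, of the pairs $(A_p,B_p)$ with $r_p=r^{(\iota)}$. A product
of basic pairs with repetitions is a limit of products (\ref{3.7}) with
distinct indices. So (\ref{4.2}) holds, and Lemma~\ref{lemalg} gives
$A^{(3)}=\alpha r^{(3)}$, $B^{(3)}=\bar\alpha r^{(3)}$. The limit of
(\ref{3.11}) now reads
$$
\frac{|\alpha|}{|\omega\cdot m|}\,|\hat u(m)+\zeta\hat u(m')|\le
K\frac{|\alpha|}{|\omega\cdot m|}\,|\hat u^*(m)+\zeta\hat u^*(m')| .
$$
Thus $\Phi(u)\le0$, a contradiction.

Let $\mathcal G_1$ be the intersection of the sets $\mathcal U$ over all
$M,m,m'$, all rational $\epsilon>0$, and a countable dense set of
$\zeta$. By Baire's theorem it is a dense $G_\delta$ set. Let
$v\in\mathcal G_1$ and $u=v+iw\in\K_M$. By continuity and homogeneity,
$$
|\zeta'\hat u(m)+\zeta''\hat u(m')|\le
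K|\zeta'\hat u^*(m)+\zeta''\hat u^*(m')|\qquad
\text{for all }\zeta',\zeta''\in\F .
$$
The choice $\zeta'=\hat u^*(m')$, $\zeta''=-\hat u^*(m)$ gives
$\hat u(m)\hat u^*(m')=\hat u(m')\hat u^*(m)$, which is (\ref{4.4}). If
$m=m'$, or if one of $m,m'$ is zero, (\ref{4.4}) is trivial.
\end{proof}
\bigskip

3. If no Fourier coefficient of $v$ vanishes, (\ref{4.4}) leaves only
finitely many parameters in $w$. We remove them by means of Hill
operators with two harmonics.

Let $\kappa\in\Lambda/4\Lambda$, $\zeta\in\F$ and $N\in\mathbb N$.
Consider the set of $v\in\mathcal V$ for which there are $q\in\kappa$
with $|q|>N$, and $\eta\in(0,|q|^{-3})$, such that on the line $\ell$
through $q$
\begin{equation}\label{4.5}
\big|v_\ell-2\re\big(\eta e^{iq\cdot x}+
\zeta\eta^2|q|^{-2}e^{2iq\cdot x}\big)\big|_0<\eta^3 .
\end{equation}
This set is open. It is dense because, given a trigonometric polynomial,
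we can add the displayed terms on a new line with $\eta$ arbitrarily
small. Let $\mathcal G_2$ be the intersection of these sets over all
$\kappa$, all $N$, and a countable dense set of $\zeta$. Let
$\mathcal G_3$ be the set of $v\in\mathcal V$ with $\hat v(m)\ne0$ for
all $m\ne0$. Both are dense $G_\delta$ sets.

\begin{Proposition}\label{proprig}
If $v\in\mathcal G_1\cap\mathcal G_2\cap\mathcal G_3$ and
$u=v+iw\in\K_M$ for some $M$, then $w=0$.
\end{Proposition}

\begin{proof}
By (\ref{4.4}) there are numbers $\tau_\kappa\in\F$,
$\kappa\in\Lambda/4\Lambda$, such that
$i\hat w(m)=\tau_\kappa\hat v(m)$ for $m\in\kappa$. Thus
$$
\hat u(m)=(1+\tau_\kappa)\hat v(m),\qquad
\hat u^*(m)=(1-\tau_\kappa)\hat v(m),\qquad m\in\kappa .
$$

Take $q$ and $\eta$ as in (\ref{4.5}), and let $n=2q$. Up to
$O(\eta^3)$, only two walks contribute to $\beta_n^+(u_\ell;z)$: the
single step $2q$, and the two steps $q,q$. The denominator of the second
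walk is $|q|^2+z$. Hence, as $N\to\infty$, uniformly in $|z|\le1$,
\begin{align*}
|q|^2\eta^{-2}\beta_n^+&\to X=(1+\tau_{2\kappa})\zeta+(1+\tau_\kappa)^2,\\
|q|^2\eta^{-2}\overline{\beta_n^-}&\to
Y=(1-\tau_{2\kappa})\zeta+(1-\tau_\kappa)^2 .
\end{align*}
By (\ref{2.5}), $|X|,|Y|\le K|X+Y|$ for a dense set of $\zeta$, and so
for all $\zeta\in\F$. For $\zeta=-1-\tau_\kappa^2$ we have $X+Y=0$.
Then $X=Y=0$, and therefore
\begin{equation}\label{4.6}
\tau_{2\kappa}(1+\tau_\kappa^2)=2\tau_\kappa .
\end{equation}

The zero class contains $-m$ together with $m$, and $v,w$ are real. So
$\tau_0$ is purely imaginary. By (\ref{4.6}), $\tau_0^3=\tau_0$, and
hence $\tau_0=0$. Also by (\ref{4.6}), $\tau_{2\kappa}=0$ implies
$\tau_\kappa=0$. Since $4\kappa=0$ for every $\kappa$, all the
$\tau_\kappa$ vanish.
\end{proof}
\bigskip

4. Put $\mathcal G=(\mathcal G_1\cap\mathcal G_2\cap\mathcal G_3)+\R$.
Proposition~\ref{proprig} and (\ref{2.1}) show that, for
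$v\in\mathcal G$, each of the properties listed before (\ref{2.1})
forces $w$ to be constant. The general and the symmetric case give,
respectively, the following two theorems.

\begin{Theorem}\label{thmA}
Let $d\ge2$, and let $\Gamma$ be any lattice in $\R^d$. There is a dense
$G_\delta$ set $\mathcal G\subset C^\infty(\T,\R)$ such that the
following holds for every $v\in\mathcal G$ and every nonconstant real
$w$ with absolutely convergent Fourier series.

{\rm(a)} The operator $-\Delta+v+iw$ in $L^2(\R^d)$ is not spectral of
scalar type. Its Bloch eigenfunctions do not form Riesz bases of
$L^2(\T)$ with constants essentially bounded in the quasimomentum.

{\rm(b)} If $\Gamma$ satisfies (\ref{1.3}), then $L^2(\T)$ has no
unconditional basis consisting of eigenfunctions and finitely many
associated functions of $L_{Per}(v+iw)$.
\end{Theorem}

\begin{Theorem}\label{thmB}
Let $d\ge2$, and let $\Gamma$ be any lattice in $\R^d$. The space of
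even functions in $C^\infty(\T,\R)$ has a dense $G_\delta$ subset such
that {\rm(a)} and {\rm(b)} of Theorem~\ref{thmA} hold for every $v$ in
this subset and every odd real $w\ne0$ with absolutely convergent
Fourier series.
\end{Theorem}

\section{Comments}

The assumption $d\ge2$ is essential. The proof of (\ref{3.11}) tests the
potential at the frequency $q_p+m$. For $d\ge2$ this frequency lies on a
line where $v_R$ vanishes, so $w$ vanishes there too. For $d=1$ there is
only one line, and $w$ can use this frequency to restore the balance
between $\beta_n^+$ and $\beta_n^-$.

\begin{Proposition}\label{prop1D}
Let $d=1$, let $v$ be smooth and real, and let $w_0$ be a real
trigonometric polynomial. For every large $N$ there is a real $w$ such
that $|w|_0<\infty$, $\hat w(n)=\hat w_0(n)$ for $|n|<N$, and $v+iw$ has
property {\rm(P)}.
\end{Proposition}

\begin{proof}
We may assume that $v$ and $w_0$ have mean zero. Let $\mathcal X$ be the
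set of real functions $w_1$ with frequencies $n\in2\Lambda$, $|n|\ge N$,
and with $|w_1|_1\le C'$. The constant $C'$ is chosen below. This set is
convex and compact in $|\cdot|_0$. For large $N$, all the potentials
$u=v+iw_0+iw_1$ satisfy $|u|_0\le|v+iw_0|_0+1$.

We use two facts from \cite[Lemma~2 and Criterion~4]{DM}, with sums
over all walks. For large $n\in2\Lambda$, the two periodic eigenvalues
near $n^2/4$ are $n^2/4+z_n^\pm$, where $z_n^\pm$ are the roots of
\begin{equation}\label{5.1}
(z-\alpha_n(z))^2=\beta_n^+(z)\beta_n^-(z).
\end{equation}
Put $z_n^*=(z_n^++z_n^-)/2$. The root functions contain a Riesz basis if
and only if $|\beta_n^+(z_n^*)/\beta_n^-(z_n^*)|$ is bounded above and
away from zero over the large $n$ with $z_n^+\ne z_n^-$.

For large $N$ and $n\ge N$, the points $z_n^\pm$ lie in $|z|<1/2$, and
$z_n^*$ depends continuously on $w_1\in\mathcal X$. Define a real
function $\Psi(w_1)$, with frequencies $n\in2\Lambda$, $|n|\ge N$, by
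$$
2i\,\widehat{\Psi(w_1)}(n)=
\overline{\big(\beta_n^-(z_n^*)-\hat u(-n)\big)}-
\big(\beta_n^+(z_n^*)-\hat u(n)\big),\qquad n\ge N .
$$
Estimate (\ref{2.7}) holds here as well. It bounds $|\Psi(w_1)|_1$ by a
constant that depends only on $|v+iw_0|_0$ and $\Lambda$. Take this
constant as $C'$. Then $\Psi$ maps $\mathcal X$ continuously into
itself, and by Schauder's theorem it has a fixed point $w_1$. For
$w=w_0+w_1$ we get
$$
\beta_n^+(z_n^*)=\overline{\beta_n^-(z_n^*)},\qquad n\in2\Lambda,\quad n\ge N .
$$

By Cauchy's inequality, the derivatives of $\alpha_n$ and $\beta_n^\pm$
are $O(1/n)$ in $|z|\le1/2$. If $\beta_n^\pm(z_n^*)=0$, then (\ref{5.1})
gives $|z_n^+-z_n^-|\le O(1/n)|z_n^+-z_n^-|$, so $z_n^+=z_n^-$. Hence
the ratio in the criterion is defined and equals one, and the root
functions contain a Riesz basis.

If $z_n^+=z_n^-$, then $z_n^*$ is a double root of (\ref{5.1}).
Differentiating, we get $|\beta_n^+(z_n^*)|\le O(1/n)|\beta_n^+(z_n^*)|$.
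So $\beta_n^\pm(z_n^*)=0$, and the eigenvalue has geometric multiplicity
two. Thus the basis contains only finitely many associated functions.
\end{proof}

Theorems~\ref{thmA} and~\ref{thmB} have a dynamical consequence. By a
theorem of Sz.-Nagy \cite{SN}, a bounded one-parameter group in a
Hilbert space is similar to a unitary group. Therefore, for $v$ and $w$
as in either theorem,
$$
\sup_{t\in\R}\big\|e^{it(-\Delta+v+iw)}\big\|=\infty
$$
in $L^2(\R^d)$, and under (\ref{1.3}) also in $L^2(\T)$. In particular,
a generic even potential in dimension $d\ge2$ has no PT-symmetric
perturbation $iw\ne0$ with $|w|_0<\infty$, however small, that is
similar to a self-adjoint operator in $L^2(\R^d)$.

Genericity in this paper is meant in the sense of Baire, and the proof
gives no explicit element of $\mathcal G$. We do not know whether
Theorem~\ref{thmA}(b) holds for lattices that violate (\ref{1.3}), such
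as $\Z^d$. Condition (\ref{1.3}) was used only in Lemma~\ref{lemlim}.
Finally, inequality (\ref{1.4}) does not distinguish exact Jordan chains
from approximate ones. So our argument does not exclude bases with
infinitely many associated functions, and it says nothing about
conditional bases.

\end{document}
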